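\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{obs}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MS}[1]{\textnormal{\textsc{Max-$#1$-SAT}}}
\newcommand{\MC}{\textnormal{\textsc{Max-Cut}}}
\newcommand{\SSum}{\textnormal{\textsc{Subset Sum}}}

\title{No Sparsification Lemma for Max-SAT:\\ On Disjunctions of Short Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sparsification Lemma rewrites a $d$-CNF formula on $n$ variables as a disjunction of $2^{\varepsilon n}$ formulas with $O(n)$ clauses each. We address the question of whether \MS{d} and \MC{} (for which $d=2$) have such a lemma. If the set of solutions is to be preserved, as in the original lemma, the answer is unconditionally negative: even with $2^{(1-\varepsilon)n}$ disjuncts, some disjunct needs $\Omega(n^d)$ bits.

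Our main result concerns reductions that preserve only the answer and may map to any language. If either problem, with polynomial weights, reduces in subexponential time to a disjunction of strings of $o(n^d\log n)$ bits, then its no-instances can be certified in subexponential nondeterministic time with polynomial advice. The length bound is tight, since the input itself has $O(n^d\log n)$ bits. Earlier lower bounds for these problems applied to reductions running in polynomial time. The same proof gives tight bounds for polynomial equations over $\F_2$ and for \SSum.
\end{abstract}

\section{Introduction}

Sparsification is one of the basic tools in the study of exponential-time algorithms. The Sparsification Lemma of Impagliazzo, Paturi and Zane~\cite{IPZ01} says that for all $d$ and $\varepsilon>0$, a $d$-CNF formula on $n$ variables can be turned, in time $2^{\varepsilon n}n^{O(1)}$, into an equivalent disjunction of at most $2^{\varepsilon n}$ formulas in $d$-CNF with $O(n)$ clauses each. So the general case of $d$-SAT is essentially no harder than the sparse case. For a long time the lemma served mainly to transfer lower bounds. Since the announcement of subexponential algorithms for $d$-SAT, sparsification has also become a way of transferring algorithms; see Kundu et al.~\cite{KPSXZ26}.

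In \MS{d} we ask whether some assignment satisfies at least $t$ clauses of a $d$-CNF formula, and in \MC{} whether some cut of a graph has at least $t$ edges. No sparsification lemma is known for these problems, and several of their exact algorithms give savings only when the number of clauses is restricted~\cite{ACW16,CS15,DW06}. Cut sparsifiers~\cite{BK96} do not help, as they preserve values only approximately. This raises the following question: can an instance of \MS{d} or \MC{} be reduced in subexponential time to a disjunction of sparse instances?

Two kinds of limits on sparsification are known. The first kind is combinatorial and concerns disjunctions that compute the same Boolean function as the input. Miltersen, Radhakrishnan and Wegener~\cite{MRW05} bounded the constant in the Sparsification Lemma from below, and Santhanam and Srinivasan~\cite{SS12} showed that the lemma does not extend to formulas of unbounded width. The second kind concerns arbitrary reductions running in polynomial time. Building on Fortnow and Santhanam~\cite{FS11}, Dell and van Melkebeek~\cite{DM14} proved that $d$-SAT with $d\geq3$ cannot be compressed to $O(n^{d-\delta})$ bits unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. The result closest to ours is that of Jansen and W{\l}odarczyk~\cite{JW20}, who obtained the same bound for maximum constraint satisfaction problems of degree $d$ with polynomial weights. Bounds of this kind are also known for polynomial equations~\cite{JP19} and for \SSum~\cite{JRW21}. Very recently, Fomin and Golovach~\cite{FG26} weakened the assumption in the composition framework to $\mathrm{NP}\neq\mathrm{coNP}$. These bounds do not answer our question, because they hold equally for $d$-SAT, which does have a sparsification lemma.

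\medskip\noindent\textbf{Our contribution.}
We answer the question in the negative. We first show, with no assumption, that the direct analogue of the Sparsification Lemma is false. For almost every simple graph there is a number $t$ such that the set of cuts of size at least $t$ is not a union of $2^{(1-\varepsilon)n}$ sets with descriptions of $o(n^2)$ bits. For unweighted \MS{d} the bound is $o(n^d)$ (Theorem~\ref{thm:cover}).

A reduction need not preserve solutions, however, and our main result, Theorem~\ref{thm:main}, places no restriction on what the outputs mean. Here some assumption is unavoidable, since a subexponential algorithm for the problem would reduce it to a single bit. We need only the co-nondeterministic, nonuniform version of this necessary assumption. Suppose that \MS{d} with polynomial weights reduces to a disjunction of $2^{\alpha n}$ strings of $o(n^d\log n)$ bits, each computable in time $2^{\beta n}$. We prove that its no-instances can then be certified in nondeterministic time $2^{(\alpha+\beta)n+o(n)}$ with polynomial advice. In other words, the time needed to write down the short instances already suffices to certify the answer. This applies to every reduction that leaves $o(n^d)$ clauses of polynomial weight.

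The theorem also has a consequence for 3-SAT. A reduction of \MS{d} or \MC{} to strings of $n^{d-\delta}$ bits in time $2^{n^{1-\delta}}$ would allow us to certify the unsatisfiability of 3-CNF formulas with $m$ clauses in time $2^{m^{1-\Omega(1)}}$ (Corollary~\ref{cor:sh}). This would contradict the co-nondeterministic, nonuniform version of the Satisfiability Hypothesis~\cite{MIT26,SH90}, which the announced $2^{n^{1-o(1)}}$-time algorithms do not affect. In contrast, $d$-SAT has such a reduction for small $\delta$, by the quantitative Sparsification Lemma of~\cite{CIP06}. Table~\ref{table:results} lists our conditional bounds. Those for \MC{} use weights, or equivalently parallel edges. For clauses of larger constant width we also rule out subquadratic outputs without weights or repeated clauses (Corollary~\ref{cor:unweighted}).

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|}
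\hline
Problem & Input length & Excluded output length\\
\hline\hline
\MS{d}, polynomial weights & $O(n^d\log n)$ & $o(n^d\log n)$\\
\hline
\MC, polynomial weights & $O(n^2\log n)$ & $o(n^2\log n)$\\
\hline
$O(n)$ equations of degree $d$ over $\F_2$ & $O(n^{d+1})$ & $o(n^{d+1})$\\
\hline
\SSum, $O(n)$-bit numbers & $O(n^2)$ & $o(n^2)$\\
\hline
\end{tabular}
\end{center}
\caption{\label{table:results}Lower bounds for disjunctive reductions running in subexponential time. Each assumes that the problem in its row has no subexponential refutations (Section~\ref{sec:prelim}).}
\end{table}

The proof runs as follows. Suppose an instance has a unique optimal solution $x^*$. By scaling its objective and adding a small perturbation $f$, we get an instance that asks whether $f(x^*)\geq\theta$. The outputs of the reduction are short. Hence, for a typical $f$ and every set $K$ of $k$ variables, where $k=o(n)$ is suitably chosen, each output also arises from another perturbation that differs from $f$ only on $K$. For the right output, such a collision excludes one assignment to $K$. Once one assignment is excluded on every $K$, only $2^{o(n)}$ candidates for $x^*$ remain.

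Several ingredients have appeared before. Fomin and Golovach~\cite{FG26} use collisions of a compression algorithm as certificates for pruning a search tree. Their compressor has one output, and that output is shorter than the input, whereas our outputs taken together may be exponentially longer than the input. Excluding one pattern on every small set of coordinates, and then listing the surviving strings, is a technique from the theory of membership comparable sets~\cite{BKS95,Siv99}. The use of co-nondeterministic algorithms as evidence against fine-grained reductions goes back to Carmosino et al.~\cite{CGIMPS16}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and take logarithms to base two. The restriction of $x\in\{0,1\}^n$ to $K\subseteq[n]$ is $x|_K$. For $1\leq k\leq n$ let
\[
\Phi(n,k)=\sum_{j\leq k}\binom nj\leq (en/k)^k .
\]
Thus $\Phi(n,k)=2^{o(n)}$ when $k=o(n)$. The integers $c$ and $d$ are constants, $n$ is sufficiently large, and running times refer to random access machines.

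An instance of \MS{d}, $d\geq2$, consists of a target $t$ and a nonnegative integer weight for each clause with at most $d$ literals over $x_1,\dots,x_n$. We write $F(x)$ for the total weight of the clauses satisfied by $x$, and $(F,t)$ is a yes-instance if $F(x)\geq t$ for some $x$. An instance of \MC{} with $n$ variables consists of a target and nonnegative integer weights $w_{ij}$ on the pairs of vertices $0,1,\dots,n$. Here we fix $x_0=0$ and put $F(x)=\sum_{i<j}w_{ij}(x_i\oplus x_j)$, and we always take $d=2$. An instance is \emph{unweighted} if all weights are $0$ or $1$. Objectives can be added, and multiplied by positive integers, by doing so to the weights. In both problems $x_i$ is an objective, given by a unit clause or by the edge $0i$.

\begin{definition}
An $(M,\tau,s)$-\emph{sparsifier} for a class of instances consists of a language $Q$ and a deterministic algorithm. Given an instance $I$ of the class with $n$ variables and an index $i\in[M(n)]$, the algorithm runs in time $\tau(n)$ and outputs either nothing or a binary string of length at most $s(n)$. We require that $I$ is a yes-instance if and only if at least one of its outputs belongs to $Q$.
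\end{definition}

The language $Q$ is arbitrary. We assume that $M,\tau\leq2^{O(n)}$ and that $s$ takes integer values. An algorithm that prints its whole list of outputs in time $T$ gives a $(T,T,s)$-sparsifier. So the Sparsification Lemma provides a $(2^{\varepsilon n},2^{\varepsilon n},O(n\log n))$-sparsifier for $d$-SAT for every $\varepsilon>0$. A reduction to objectives $F_i$ and constants $b_i$ with $\max F=\max_i(b_i+\max F_i)$ also gives a sparsifier, whose outputs are the pairs $(F_i,t-b_i)$.

A class of instances has \emph{refutations in time $T$} if some nondeterministic algorithm, running in time $T(n)$ with an advice string of length $n^{O(1)}$ that depends only on $n$, has an accepting run on every no-instance of the class and on no yes-instance. It has \emph{subexponential refutations} if it has refutations in time $2^{\varepsilon n}$ for every $\varepsilon>0$. We need three classical results.

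\begin{proposition}[\cite{Sauer72,Shelah72}]\label{prop:sauer}
Let $X\subseteq\{0,1\}^j$. If $\{x|_K:x\in X\}\neq\{0,1\}^K$ for every $K\subseteq[j]$ of size $k$, then $|X|\leq\sum_{i<k}\binom ji$.
\end{proposition}

\begin{proposition}[\cite{MVV87}]\label{prop:mvv}
Let $X\subseteq\{0,1\}^n$ be nonempty and let $r$ be uniform in $[2n]^n$. With probability at least $1/2$, the function $\sum_ir_ix_i$ has a unique maximizer in $X$.
\end{proposition}

\begin{proposition}[\cite{VV86}]\label{prop:vv}
Let $X\subseteq\F_2^n$ be nonempty. Choose $j$ uniformly from $\{2,\dots,n+1\}$, and then choose $j$ affine equations uniformly and independently. With probability at least $1/(8n)$, exactly one point of $X$ satisfies all of them.
\end{proposition}

\section{Collisions Between Short Outputs}\label{sec:collisions}

In this section we prove the combinatorial statements behind all our bounds. We work in a partially ordered group, so that inequalities and equations are treated together. Throughout, $1\leq d\leq k\leq n$, and $E$ is the set of $d$-element subsets of $[n]$.

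\subsection{Bounding the Number of Tests Without a Collision}

\begin{definition}\label{def:test}
A \emph{test system} of degree $d$ consists of
\begin{itemize}
\setlength{\itemsep}{-2pt}
\item an abelian group $G$ with a partial order $\preceq$ such that $g\preceq h$ implies $g+z\preceq h+z$,
\item for each $e\in E$, a function $\chi_e:\{0,1\}^n\to\{0,1\}$ depending only on the coordinates in $e$,
\item finite nonempty sets $\Sigma,\Theta\subseteq G$.
\end{itemize}
For $a\in\Sigma^E$ put $f_a(x)=\sum_{e\in E}\chi_e(x)a_e$. We require that every $f_a$ takes its values in $\Theta$, and that $f_a-f_b$ is not constant when $a\neq b$. A \emph{test} is a pair $(a,\theta)\in\Sigma^E\times\Theta$. A point $x$ \emph{passes} this test if $\theta\preceq f_a(x)$.
\end{definition}

We use two orders: the usual order on $\Z$, and equality on any group.

\begin{obs}\label{obs:independent}
In each of the following cases, $f_a-f_b$ is not constant when $a\neq b$:
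{\rm(a)} $G=\Z$ and $\chi_e=\bigvee_{i\in e}x_i$;
{\rm(b)} $G=\Z$, $d=2$ and $\chi_{\{i,j\}}=x_i\oplus x_j$;
{\rm(c)} $G$ is arbitrary and $\chi_e=\prod_{i\in e}x_i$.
\end{obs}
\begin{proof}
In cases (a) and (b), the real multilinear expansion of $\chi_e$ has exactly one monomial of degree $d$, namely $\prod_{i\in e}x_i$. Its coefficient in $f_a-f_b$ is therefore a nonzero multiple of $a_e-b_e$. In case (c), $f_a-f_b$ is zero at the origin and equals $a_e-b_e$ at the indicator vector of $e$.
\end{proof}

A \emph{labelling} $R$ of length $s$ assigns to every test $(a,\theta)$ a set $R(a,\theta)$ of binary strings of length at most $s$, called its \emph{labels}. A test may have any number of labels. Fix a test system and such a labelling.

We say that $a,b\in\Sigma^E$ \emph{agree outside} $K\subseteq[n]$ if $a_e=b_e$ for all $e\not\subseteq K$. In that case $f_b-f_a$ depends only on the coordinates in $K$, and we regard it as a function on $\{0,1\}^K$.

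\begin{definition}
Let $q\in R(a,\theta)$ and $K\subseteq[n]$. A \emph{$K$-collision} for $(a,\theta,q)$ is a triple $(b,\eta,u)$, where $(b,\eta)$ is a test with label $q$, the vectors $a$ and $b$ agree outside $K$, and $u\in\{0,1\}^K$ satisfies
\[
\eta-\theta\not\preceq(f_b-f_a)(u).
\]
A vector $a$ is \emph{good} if $(a,\theta,q)$ has a $K$-collision for every $\theta\in\Theta$, every $q\in R(a,\theta)$ and every $K$ of size $k$.
\end{definition}

\begin{obs}\label{obs:exclude}
Let $(b,\eta,u)$ be a $K$-collision for $(a,\theta,q)$. If $f_a(x)=\theta$ and $x$ passes every test with label $q$, then $x|_K\neq u$.
\end{obs}
\begin{proof}
We have $\eta\preceq f_b(x)$. Subtracting $\theta=f_a(x)$ gives $\eta-\theta\preceq(f_b-f_a)(x|_K)$.
\end{proof}

\begin{lemma}\label{lem:good}
The fraction of vectors in $\Sigma^E$ that are not good is at most $2^{n+s+1}\,|\Sigma|^{-\binom kd}$.
\end{lemma}
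\begin{proof}
Fix a set $K$ of size $k$ and a string $q$. Say that $a$ \emph{fails} if there is a $\theta$ such that $q\in R(a,\theta)$ and $(a,\theta,q)$ has no $K$-collision. Agreement outside $K$ partitions $\Sigma^E$ into classes of size $|\Sigma|^{\binom kd}$. We claim that at most one vector in each class fails.

Suppose that $a$ and $b$ lie in the same class and fail with thresholds $\theta$ and $\eta$ respectively. Let $u\in\{0,1\}^K$. The triple $(b,\eta,u)$ is not a $K$-collision for $(a,\theta,q)$, and $(a,\theta,u)$ is not a $K$-collision for $(b,\eta,q)$. Hence
\[
\eta-\theta\preceq(f_b-f_a)(u)\qquad\text{and}\qquad\theta-\eta\preceq(f_a-f_b)(u).
\]
Adding $\eta-\theta+(f_b-f_a)(u)$ to both sides of the second relation gives $(f_b-f_a)(u)\preceq\eta-\theta$. By antisymmetry, $(f_b-f_a)(u)=\eta-\theta$. This holds for all $u$, so $f_b-f_a$ is constant and $a=b$, as claimed.

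A vector that is not good fails for some pair $(K,q)$. There are at most $2^n$ sets $K$ and fewer than $2^{s+1}$ strings $q$, and the lemma follows.
\end{proof}

\noindent\textbf{Remark:} The bound in Lemma~\ref{lem:good} does not depend on the number of labels of a test. This is why we can handle exponentially many outputs.

\subsection{Listing the Candidates}

\begin{lemma}\label{lem:list}
Suppose that a pattern $u_K\in\{0,1\}^K$ is given for every $K\subseteq[n]$ of size $k$. Then the set $X=\{x\in\{0,1\}^n: x|_K\neq u_K\text{ for all }K\}$ has at most $\Phi(n,k)$ elements and can be listed in time $\Phi(n,k)^2n^{O(1)}$.
\end{lemma}
\begin{proof}
Let $X_j$ be the set of strings in $\{0,1\}^j$ that avoid $u_K$ for all $K\subseteq[j]$ of size $k$. Then $X_n=X$, and $|X_j|\leq\Phi(n,k)$ by Proposition~\ref{prop:sauer}. Every string of $X_{j+1}$ extends a string of $X_j$. So we obtain $X_{j+1}$ by checking at most $2\Phi(n,k)$ strings against at most $\Phi(n,k)$ patterns.
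\end{proof}

We call a point $x$ \emph{compatible} with $R$ if there is a set $Q$ of strings such that, for every test $(a,\theta)$, the point $x$ passes $(a,\theta)$ if and only if $R(a,\theta)\cap Q\neq\emptyset$.

In the next lemma we assume that elements of $\Sigma$ and $\Theta$ have encodings of length $n^{O(1)}$, and that $\Theta$ can be listed in time $|\Theta|n^{O(1)}$. We also assume that membership in these sets, arithmetic, comparisons and the functions $\chi_e$ can be computed in polynomial time. This is immediate for all the test systems that we use.

\begin{lemma}\label{lem:locate}
Suppose that $R(a,\theta)$ consists of the strings $R_i(a,\theta)$, $i\in[M]$, some of which may be undefined, and that $R_i(a,\theta)$ can be computed in time $\tau n^{O(1)}$. Suppose also that
\begin{equation}\label{eq:k}
\binom kd\log|\Sigma|\geq s+n+2.
\end{equation}
Then there is a nondeterministic procedure, running in time $|\Theta|M\tau\,\Phi(n,k)^2n^{O(1)}$, that either aborts or outputs a list of points. Some run does not abort, and every run that does not abort lists all points compatible with $R$.
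\end{lemma}
\begin{proof}
The procedure guesses $a\in\Sigma^E$. For every $\theta\in\Theta$ and every $i\in[M]$ such that $q=R_i(a,\theta)$ is defined, it does the following.
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item For every $K$ of size $k$, it guesses a $K$-collision $(b,\eta,u_K)$ for $(a,\theta,q)$ and an index $i'\in[M]$ with $R_{i'}(b,\eta)=q$. It checks the guess and aborts if the check fails.
\item It outputs the set $X$ that Lemma~\ref{lem:list} associates with the patterns $u_K$.
\end{enumerate}
The first step takes time $\Phi(n,k)\tau n^{O(1)}$ and the second takes time $\Phi(n,k)^2n^{O(1)}$, which gives the stated bound. By Lemma~\ref{lem:good} and~\eqref{eq:k}, at least half of the vectors are good. So some run does not abort.

Consider any run that does not abort. Let $x$ be compatible with $R$, as witnessed by $Q$, and put $\theta=f_a(x)$. Since $x$ passes $(a,\theta)$, there is an $i$ with $q=R_i(a,\theta)\in Q$. Since $q\in Q$, the point $x$ passes every test with label $q$. By Observation~\ref{obs:exclude}, $x$ avoids all the patterns guessed for the pair $(\theta,i)$, and hence it is listed.
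\end{proof}

\section{An Unconditional Bound: Covering the Set of Solutions}

We now rule out sparsification that preserves solutions. Take $G=\Z$ with the usual order, $\Sigma=\{0,1\}$ and $\Theta=\{0,\dots,\binom nd\}$, and let $\chi_e$ be as in case (a) or (b) of Observation~\ref{obs:independent}. In case (a), $f_a$ counts the satisfied clauses of a monotone $d$-CNF formula without repeated clauses. In case (b), $f_a$ is the cut function of a simple graph on $[n]$.

\begin{theorem}\label{thm:cover}
For every $d\geq2$ and $\varepsilon>0$ there is a $\gamma>0$ such that the following holds for all large $n$. Let $\mathcal S$ be any family of at most $2^{\gamma n^d}$ subsets of $\{0,1\}^n$. Then for all but a $2^{-n}$ fraction of the vectors $a\in\{0,1\}^E$ there is a $\theta$ such that $\{x:f_a(x)\geq\theta\}$ is not a union of $2^{(1-\varepsilon)n}$ or fewer members of $\mathcal S$.
\end{theorem}
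\begin{proof}
Choose $\delta\in(0,1/2)$ so that $k=\lceil\delta n\rceil$ satisfies $\Phi(n,k)\leq2^{\varepsilon n/2}$ for large $n$. Put $\gamma=\delta^d/(2\cdot d!)$ and $s=\lceil\gamma n^d\rceil$. As $d\geq2$, we have $\binom kd\geq s+2n+1$ for large $n$. Name the members of $\mathcal S$ by distinct strings of length $s$, and let $R(a,\theta)$ consist of the names of all members contained in $\{x:f_a(x)\geq\theta\}$. By Lemma~\ref{lem:good}, all but a $2^{-n}$ fraction of the vectors are good.

Let $a$ be good and let $\theta$ be a most frequent value of $f_a$. The set $L=\{x:f_a(x)=\theta\}$ has at least $2^n/|\Theta|$ points. Consider a member $S\subseteq\{x:f_a(x)\geq\theta\}$ of $\mathcal S$, with name $q$. By the definition of $R$, each point of $S$ passes every test with label $q$. Since $a$ is good, Observation~\ref{obs:exclude} and Lemma~\ref{lem:list} give $|S\cap L|\leq\Phi(n,k)$. Covering $L$ by such members therefore takes at least $2^n/(|\Theta|\Phi(n,k))>2^{(1-\varepsilon)n}$ of them.
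\end{proof}

For example, $\mathcal S$ may consist of the solution sets of all instances with $o(n^d/\log n)$ clauses of polynomial weight. These instances may even use existentially quantified auxiliary variables, since each still has a description of $o(n^d)$ bits.

\section{Sparsification Lower Bounds}

In the last section each label described a set of solutions. The outputs of a general sparsifier have no such meaning. We give them one by building instances whose answers depend on a single unknown point.

\subsection{Maximum Satisfiability and Maximum Cut}

Let $\Pi$ be \MS{d} or \MC, and let $\chi_e$ be as in case (a) or (b) of Observation~\ref{obs:independent} respectively. We use $G=\Z$ with the usual order, and
\[
D=n^{d+1},\qquad\Sigma=\{0,\dots,n-1\},\qquad\Theta=\{0,\dots,D-1\}.
\]
This is a test system, because $0\leq f_a\leq(n-1)\binom nd<D$. Each $f_a$ is an objective of $\Pi$. For an objective $F$ and $r\in[2n]^n$, put
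\[
F_r(x)=(2n^2+1)F(x)+\sum_{i=1}^nr_ix_i .
\]

\begin{lemma}\label{lem:isolate}
Every maximizer of $F_r$ is a maximizer of $F$. Moreover, for each $c\geq0$ there is a set $A_n\subseteq[2n]^n$ of size $n^{O(1)}$ such that, for every $F$ with weights at most $n^c$, the function $F_r$ has a unique maximizer for some $r\in A_n$.
\end{lemma}
\begin{proof}
We have $0\leq\sum_ir_ix_i\leq2n^2$, and $F$ takes integer values. So the maximizers of $F_r$ are the points that maximize $\sum_ir_ix_i$ among the maximizers of $F$. By Proposition~\ref{prop:mvv}, for a random $r$ there is only one such point with probability at least $1/2$. There are fewer than $2^h$ objectives with weights at most $n^c$, for some $h=n^{O(1)}$. By the union bound, $h$ independent random vectors form a suitable set $A_n$ with positive probability.
\end{proof}

For an integer $v\geq0$ and a test $(a,\theta)$, define the following instance of $\Pi$ on the same $n$ variables:
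\[
I_{r,v}(a,\theta)=(D\cdot F_r+f_a,\ Dv+\theta).
\]
If $F$ has weights at most $n^c$ and $n\geq3$, then the weights of this instance are at most
\[
D\big((2n^2+1)n^c+2n\big)+n\leq3n^{c+d+3}\leq n^{c+d+4}.
\]

\begin{lemma}\label{lem:perturb}
Suppose that $F_r$ has a unique maximizer $x^*$, and let $v=F_r(x^*)$. Then $I_{r,v}(a,\theta)$ is a yes-instance if and only if $x^*$ passes $(a,\theta)$.
\end{lemma}
\begin{proof}
A point $x\neq x^*$ has value at most $D(v-1)+D-1<Dv+\theta$. The point $x^*$ has value $Dv+f_a(x^*)$, which reaches the target exactly when $f_a(x^*)\geq\theta$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\Pi$ be \MS{d} or \MC, and let $c\geq0$. Suppose that $\Pi$ with weights at most $n^{c+d+4}$ has an $(M,\tau,s)$-sparsifier. Let $k=k(n)$ satisfy $d\leq k\leq n$ and $\binom kd\log n\geq s+n+2$. Then $\Pi$ with weights at most $n^c$ has refutations in time
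\[
M\tau\,\Phi(n,k)^2\,n^{O(1)}.
\]
\end{theorem}
\begin{proof}
The advice consists of $A_n$ and the numbers $k(n)$ and $M(n)$. Let $(F,t)$ be the input. Consider all pairs $(r,v)$ in which $r\in A_n$ and $v$ is an integer between $0$ and the total weight of $F_r$. There are $n^{O(1)}$ such pairs. For each of them, let $R^{r,v}(a,\theta)$ be the set of outputs of the sparsifier on $I_{r,v}(a,\theta)$. All these instances have weights at most $n^{c+d+4}$, so $R^{r,v}$ satisfies the hypotheses of Lemma~\ref{lem:locate}.

We run the procedure of that lemma for every pair. We accept if no call aborts and every listed point $x$ satisfies $F(x)<t$. Since $|\Theta|=n^{O(1)}$, the running time is as stated.

Suppose that $(F,t)$ is a no-instance. Each call has a run that does not abort, whether or not $F_r$ has a unique maximizer and whatever the value of $v$. No point has $F(x)\geq t$, so these runs together form an accepting run.

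Suppose that $(F,t)$ is a yes-instance. By Lemma~\ref{lem:isolate}, there is an $r\in A_n$ such that $F_r$ has a unique maximizer $x^*$, and then $F(x^*)\geq t$. Put $v=F_r(x^*)$, and let $Q$ be the language of the sparsifier. By Lemma~\ref{lem:perturb}, $x^*$ passes $(a,\theta)$ if and only if $R^{r,v}(a,\theta)\cap Q\neq\emptyset$. Thus $x^*$ is compatible with $R^{r,v}$. The call for $(r,v)$ either aborts or lists $x^*$, and in both cases we reject.
\end{proof}

\begin{corollary}\label{cor:exponent}
Let $\alpha,\beta\geq0$. If $\Pi$ with weights at most $n^{c+d+4}$ has a $(2^{\alpha n+o(n)},2^{\beta n+o(n)},o(n^d\log n))$-sparsifier, then $\Pi$ with weights at most $n^c$ has refutations in time $2^{(\alpha+\beta)n+o(n)}$. In particular, if such sparsifiers exist for all $\alpha,\beta>0$, then it has subexponential refutations.
\end{corollary}
\begin{proof}
Since $s+n+2=o(n^d\log n)$, the least $k$ allowed in Theorem~\ref{thm:main} is $o(n)$. Hence $\Phi(n,k)=2^{o(n)}$.
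\end{proof}

\begin{corollary}\label{cor:sh}
Let $0<\delta<1$. If $\Pi$ with weights at most $n^{d+5}$ has a $(2^{O(n^{1-\delta})},2^{O(n^{1-\delta})},O(n^{d-\delta}))$-sparsifier, then 3-SAT with $m$ clauses has refutations in time $2^{O(m^{1-\delta/d}\log m)}$, with advice depending only on $m$.
\end{corollary}
\begin{proof}
The textbook reductions~\cite[Chapter~9]{Pap94} turn a 3-CNF formula with $m$ clauses into an instance of \MS{2} or \MC{} with $O(m)$ variables and total weight $O(m)$. After adding unused variables, $n$ is a fixed multiple of $m$ and all weights are at most $n$. Apply Theorem~\ref{thm:main} with $c=1$. As $d-\delta>1$, we may take $k=O(n^{1-\delta/d})$, and then $\Phi(n,k)=2^{O(n^{1-\delta/d}\log n)}$.
\end{proof}

Weights can be traded for a larger clause width by a standard padding of the clauses.

\begin{lemma}\label{lem:unweighted}
For every fixed integer $p\geq1$, \MS{d} with weights at most $n^p$ reduces in polynomial time to unweighted \MS{(d+p+1)} with $n+z$ variables, where $z=o(n)$ depends only on $n$.
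\end{lemma}
\begin{proof}
Let $z$ be the least integer with $\binom z{p+1}\geq n^p$, so that $z=O(n^{p/(p+1)})$. Add $z$ new variables. For a clause $C$ of weight $w$, choose $w$ distinct sets of $p+1$ new variables. For each chosen set, create the group of $2^{p+1}$ clauses obtained by adding to $C$ one literal of each of its variables. All the clauses created are distinct. An assignment satisfies a whole group if it satisfies $C$, and all but one clause of the group otherwise. So the number of satisfied new clauses is $F(x)+(2^{p+1}-1)W$, where $W$ is the total weight of $F$. We shift the target by the same constant.
\end{proof}

\begin{corollary}\label{cor:unweighted}
Suppose that unweighted \MS{10} has a $(2^{\varepsilon n},2^{\varepsilon n},o(n^2\log n))$-sparsifier for every $\varepsilon>0$. Then \MS{2} with weights at most $n$ has subexponential refutations. If the hypothesis holds for every fixed width in place of $10$, then \MS{d} with weights at most $n^c$ has subexponential refutations for all $c$ and $d$.
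\end{corollary}
\begin{proof}
Compose the reduction of Lemma~\ref{lem:unweighted}, for $p=c+d+4$, with the sparsifier, and apply Corollary~\ref{cor:exponent}. For $d=2$ and $c=1$ the width needed is $d+p+1=10$.
\end{proof}

\subsection{Polynomial Equations and Subset Sum}

We now apply Lemma~\ref{lem:locate} with equality as the order and with $\chi_e=\prod_{i\in e}x_i$. A point then passes $(a,\theta)$ exactly when $f_a(x)=\theta$.

\begin{theorem}\label{thm:equations}
Let $d\geq2$ and $\alpha,\beta>0$. Suppose that the satisfiability of systems of at most $4n$ equations of degree at most $d$ over $\F_2$ has a $(2^{\alpha n},2^{\beta n},o(n^{d+1}))$-sparsifier. Then systems of $n^{O(1)}$ such equations have refutations in time $2^{(\alpha+\beta)n+o(n)}$.
\end{theorem}
\begin{proof}
Let $k\geq d$ be the least integer with $k\binom kd\geq s+n+2$. Then $k=o(n)$. Take $G=\Sigma=\Theta=\F_2^k$. Condition~\eqref{eq:k} holds, and $f_a(x)=\theta$ is a system of $k$ equations of degree at most $d$.

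There are $2^{n^{O(1)}}$ systems of $n+1$ equations of degree at most $d$. By Proposition~\ref{prop:vv} and the union bound, there is a list of $n^{O(1)}$ affine systems, each with at most $n+1$ equations, with the following property: for every satisfiable system $P'$ of $n+1$ equations of degree at most $d$, the system $P'\wedge H$ has exactly one solution for some $H$ in the list. We put this list in the advice, together with $k$ and $M$.

Given a system $P$, guess a system $P'$ of $n+1$ linear combinations of its equations. For each $H$ in the list, label a test $(a,\theta)$ by the outputs of the sparsifier on $P'\wedge H\wedge(f_a(x)=\theta)$. This system has at most $2n+2+k\leq4n$ equations. Run the procedure of Lemma~\ref{lem:locate} for each $H$, and accept if no call aborts and no listed point solves $P'$. Both $|\Theta|$ and $\Phi(n,k)$ are $2^{o(n)}$, so the running time is as stated.

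If $P$ is unsatisfiable, then each point solves a uniformly random $P'$ with probability $2^{-n-1}$. So some $P'$ is unsatisfiable, and some run accepts. If $P$ is satisfiable, then so is every $P'$, and $P'\wedge H$ has a unique solution for some $H$ in the list. That solution is compatible with the labelling for $H$, so every run rejects.
\end{proof}

In \SSum{} we are given nonnegative integers $w_1,\dots,w_n$ and $t$, and we ask whether $\sum_iw_ix_i=t$ for some $x\in\{0,1\}^n$.

\begin{theorem}\label{thm:subsetsum}
Let $c\geq1$ and $\alpha,\beta>0$. If \SSum{} with all $w_i<2^{(c+1)n}$ has a $(2^{\alpha n},2^{\beta n},o(n^2))$-sparsifier, then \SSum{} with all $w_i<2^{cn}$ has refutations in time $2^{(\alpha+\beta)n+o(n)}$.
\end{theorem}
\begin{proof}
Take $d=1$, $k=\lceil\sqrt{s+n+2}\,\rceil=o(n)$ and $B=3n^22^k$. Let $G=\Z$, $\Sigma=\{0,\dots,2^k-1\}$ and $\Theta=\{0,\dots,B-1\}$. This is a test system satisfying~\eqref{eq:k}. There are $2^{n^{O(1)}}$ yes-instances with all $w_i<2^{cn}$. As in Lemma~\ref{lem:isolate}, we can therefore put in the advice $n^{O(1)}$ vectors $r\in[2n]^n$ such that, for each of these instances, one of the functions $\sum_ir_ix_i$ has a unique maximizer among its solutions.

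For each such $r$ and each $v\in\{0,\dots,2n^2\}$, label a test $(a,\theta)$ by the outputs of the sparsifier on the instance with numbers $B^2w_i+Br_i+a_i$ and target $B^2t+Bv+\theta$. These numbers are less than $B^22^{cn}\leq2^{(c+1)n}$. The quantities $\sum_ir_ix_i$, $v$, $f_a(x)$ and $\theta$ are all nonnegative and less than $B$. Hence $x$ solves this instance if and only if
\[
\sum_iw_ix_i=t,\qquad\sum_ir_ix_i=v\qquad\text{and}\qquad f_a(x)=\theta .
\]
Run the procedure of Lemma~\ref{lem:locate} for every pair $(r,v)$, and accept if no call aborts and no listed point solves the input. This takes time $2^{(\alpha+\beta)n+o(n)}$. On a no-instance some run accepts. On a yes-instance there is a pair $(r,v)$ for which the first two equations have a unique solution. That solution is compatible with the labelling for $(r,v)$, so every run rejects.
\end{proof}

\section{Conclusion and Discussions}

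We have shown that the Sparsification Lemma does not carry over from satisfying all clauses to satisfying as many as possible. For disjunctions that preserve the solutions this holds unconditionally. For arbitrary disjunctive reductions, shortening instances with polynomial weights by more than a constant factor gives refutations at essentially the same cost. The following questions remain.
\begin{itemize}
\setlength{\itemsep}{-2pt}
\item Theorem~\ref{thm:cover} holds for simple graphs, but Theorem~\ref{thm:main} uses weights to keep the perturbation from moving the optimum. Does a subquadratic sparsifier for unweighted \MC{} alone have the same consequence?
\item Apart from numerical parameters, our advice serves only to isolate a solution. Can it be removed, as it was for polynomial-time compression in~\cite{FG26}?
\item Our proof uses the fact that a single output in $Q$ forces a yes answer. Is there a similar bound for reductions that combine the answers in other ways, or that choose their queries adaptively?
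\end{itemize}

\end{document}
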